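\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Trc}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\Gm}{\mathbf{\Gamma}}
\newcommand{\Dl}{\mathbf{\Delta}}
\newcommand{\Pib}{\mathbf{\Pi}}
\newcommand{\Lb}{\mathbf{\Lambda}}
\newcommand{\zl}{\underline{z}}
\newcommand{\zu}{\overline{z}}
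\newcommand{\Cs}{C_{\Sigma}}
\newcommand{\Rt}{R_{\mathrm{TIN}}}

\title{On the MMSE Gap of Independent Inputs and its Application to the Sum Capacity of the Gaussian Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sum capacity of the two-user Gaussian interference channel with nonzero cross gains $a,b$ and powers $P_1,P_2$ is studied. Let $x_1=|a|(1+b^2P_1)$ and $x_2=|b|(1+a^2P_2)$. It has been known since 2008 that Treating Interference as Noise (TIN) achieves the sum capacity if $x_1+x_2\le 1$. The question of whether this `noisy interference' condition is also necessary is answered here in the negative.

The tool is the normalized gap between the error matrices of the linear and the optimal estimators of the two inputs. The estimator-combining proof of the Single-Crossing-Point Property shows that this gap is monotone in the matrix Signal-to-Noise Ratio (SNR). Integrating the gap along suitable random paths gives two inequalities for independent inputs that go beyond data processing.

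In a first application, TIN is shown to achieve the sum capacity on an explicit region that, at all powers, contains the noisy interference regime in its interior.

In a second application, the low-SNR threshold is found exactly: TIN achieves the sum capacity for all sufficiently small powers if and only if $a^2+b^2<1$. The earlier condition was $|a|+|b|<1$.

In a third application, the high-SNR threshold is found to within $0.05\%$: as $a,b\to0$ with $x_1,x_2$ fixed, TIN is eventually exactly optimal if $\max(x_1,x_2)<1.6479$, and eventually suboptimal if $\max(x_1,x_2)>\sqrt{\eu}=1.6487\ldots$
\end{abstract}

\section{Introduction}

The two-user Gaussian interference channel in standard form is
\begin{subequations}\label{eq:channel}
\begin{align}
\Y_1&=\X_1+a\X_2+\Z_1,\\
\Y_2&=b\X_1+\X_2+\Z_2,
\end{align}
\end{subequations}
where all vectors lie in $\mathbb{R}^n$, the noises are $\mathcal{N}(\mathbf{0},\I)$, and the independent inputs satisfy $\E\|\X_i\|^2\le nP_i$. Receiver $i$ wants only message $i$. We assume throughout that $ab\neq0$ and $P_1,P_2>0$, and we put
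\begin{align}
\inr_1=a^2P_2,\quad \inr_2=b^2P_1,\quad x_1=|a|(1+\inr_2),\quad x_2=|b|(1+\inr_1).
\end{align}
Gaussian codebooks at full power, with each receiver Treating Interference as Noise (TIN), achieve the sum rate
\begin{align}
\Rt=\frac12\log\Big(1+\frac{P_1}{1+\inr_1}\Big)+\frac12\log\Big(1+\frac{P_2}{1+\inr_2}\Big).
\end{align}
We say that \emph{TIN is optimal} if $\Rt$ equals the sum capacity $\Cs$. \emph{Our aim is to find out when this happens, by first deriving estimation theoretic bounds for two independent inputs and then turning them into converses.}

\subsection{Past Work}

The capacity region of \eqref{eq:channel} is known under strong interference \cite{HK,Sato}, and to within a constant gap in general \cite{ETW}. The sum capacity is known when one cross link is absent \cite{Costa,Sason} and under mixed interference \cite{MK}.

For two weak cross links, Annapureddy and Veeravalli \cite{AV}, Motahari and Khandani \cite{MK}, and Shang, Kramer and Chen \cite{SKC} proved with a genie-aided bound that TIN is optimal if
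\begin{align}
x_1+x_2\le1. \label{eq:noisy}
\end{align}
Later converses settled Costa's corner point \cite{PW} and tightened the outer bound of the one-sided channel \cite{GN}. To the best of our knowledge, however, the sum capacity has not been determined for any channel with $0<|a|,|b|<1$ that violates \eqref{eq:noisy}.

Several ways of beating TIN are also known. Time sharing with power control was studied in \cite{Sason,CN}, and non-Gaussian perturbations of the inputs in \cite{AZ}. These schemes are known to help only at some distance from \eqref{eq:noisy}, which left the true boundary open.

Our method rests on the Minimum Mean Square Error (MMSE), on the I-MMSE relationship \cite{GSV,PV}, and on the Single-Crossing-Point Property (SCPP) \cite{GWSV}, matrix versions of which appear in \cite{BPPS,RPD}. Dytso, Bustin, Tuninetti, Devroye, Poor and Shamai \cite[Sections VI and VII]{Dytso} proved the SCPP without differentiating the MMSE. They split an observation into two independent ones, and then combined the optimal estimate from the first linearly with the second. This is the idea that we take over. We use it for the quadratic loss and with matrix weights, so that it compares what a receiver in \eqref{eq:channel} sees with separate observations of the two inputs.

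The gain over \eqref{eq:noisy} comes from the fact that the inputs are independent and may be centered. Centering is known to improve other Gaussian inequalities, such as Talagrand's inequality \cite{Fathi} and hypercontractivity \cite{NT}; those results are not used here. One of our constructions uses classical uniform stick breaking \cite{Pitman}.

\subsection{Paper Outline and Main Contributions}

\begin{enumerate}
\item Section~\ref{sec:def} defines the MMSE gap and the information gap of a pair of inputs.
\item Section~\ref{sec:prop} derives their properties:
\begin{itemize}
\item Proposition~\ref{prop:gap} shows that the MMSE gap is monotone; and
\item Propositions~\ref{prop:sandwich} and~\ref{prop:path} bound it by the gap of a single input, first at a point and then along a path.
\end{itemize}
\item Section~\ref{sec:bounds} contains the two main inequalities:
\begin{itemize}
\item Proposition~\ref{prop:A} reduces the noise penalty of data processing by a factor close to $\eu$; and
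\item Proposition~\ref{prop:B} gives a bound suited to weak observations.
\end{itemize}
\item Section~\ref{sec:app} applies them to the channel \eqref{eq:channel}:
\begin{itemize}
\item Theorem~\ref{thm:all} strictly enlarges \eqref{eq:noisy} at all powers;
\item Theorem~\ref{thm:low} gives the exact low-SNR threshold; and
\item Theorem~\ref{thm:high} gives the high-SNR threshold up to a factor of $1.0005$.
\end{itemize}
\end{enumerate}

\subsection{Notation}

\begin{itemize}
\item Logarithms are natural, and $\|\cdot\|$ is the Euclidean norm;
\item $\preceq$ is the positive semidefinite order, and $\Eb=\diag(0,1)$;
\item $\mathcal{G}$ is the convex set of symmetric $2\times2$ matrices $\Gm$ with $\mathbf{0}\preceq\Gm\prec\I$;
\item For $\Gm\in\mathcal{G}$ with positive upper left entry we write
\begin{align}
\Gm=\begin{pmatrix}\alpha&c\\c&z\end{pmatrix},\qquad \zl=z-\frac{c^2}{\alpha},\qquad \zu=z+\frac{c^2}{1-\alpha}.
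\end{align}
A symmetric matrix with $0<\alpha<1$ lies in $\mathcal{G}$ if and only if $\zl\ge0$ and $\zu<1$;
\item Relations between differentials along a Lipschitz path hold for almost every value of the parameter; and
\item The following constant, slightly above $1/\eu=0.36787\ldots$, is used throughout:
\begin{align}
\kappa=\frac38-\frac{1-\log(8/3)}{24\log(9/8)}=0.36821\ldots \label{eq:kappa}
\end{align}
\end{itemize}

\section{Gap Function Definition}\label{sec:def}

A \emph{standard input} is a random $2\times n$ matrix $\U$ whose rows $\U_1,\U_2$ are independent, finitely supported and of zero mean, with $\E\|\U_i\|^2=n$. For a $2\times2$ matrix $\J\succeq\mathbf{0}$, the observation at matrix SNR $\J$ is
\begin{align}
\Sb_{\J}=\J\U+\J^{1/2}\Z,
\end{align}
where $\Z$ is independent of $\U$ and has independent standard Gaussian entries. Observing $\mathbf{H}\U$ in standard Gaussian noise is equivalent to observing $\Sb_{\J}$ with $\J=\mathbf{H}^T\mathbf{H}$, because multiplying that output by $\mathbf{H}^T$ gives a sufficient statistic. The MMSE matrix is
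\begin{align}
\M(\J)=\frac1n\E\big[(\U-\E[\U|\Sb_{\J}])(\U-\E[\U|\Sb_{\J}])^T\big].
\end{align}
The best linear estimator has error matrix $(\I+\J)^{-1}$. We index observations by
\begin{align}
\Gm=\I-(\I+\J)^{-1},
\end{align}
which maps $\{\J\succeq\mathbf{0}\}$ bijectively onto $\mathcal{G}$ and preserves the order $\preceq$ in both directions.

\begin{definition}\label{def:input}
The \emph{MMSE gap} and the \emph{information gap} of a standard input are
\begin{subequations}
\begin{align}
\G(\Gm)&=(\I+\J)\big[(\I+\J)^{-1}-\M(\J)\big](\I+\J),\\
D(\Gm)&=\log\det(\I+\J)-\frac2n I(\U;\Sb_{\J}).
\end{align}
\end{subequations}
\end{definition}

Our bounds use only three properties of these quantities, and none of them involves $n$.

\begin{definition}
A function $D:\mathcal{G}\to\mathbb{R}$ with $D(\mathbf{0})=0$ is a \emph{gap function} if there is a continuous map $\G$ from $\mathcal{G}$ to the symmetric matrices such that:
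\begin{itemize}
\item[(G1)] $dD=\Trc(\G\,d\Gm)$ along every Lipschitz path in $\mathcal{G}$;
\item[(G2)] $\G(\mathbf{0})=\mathbf{0}$, and $\G(\Gm)\preceq\G(\Gm')$ whenever $\Gm\preceq\Gm'$; and
\item[(G3)] $\G(\diag(s,t))=\diag(g_1(s),g_2(t))$ for some functions $g_1,g_2$ on $[0,1)$.
\end{itemize}
We then write $D_i(s)=\int_0^s g_i(u)\,du$.
\end{definition}

The functions $g_i$ are continuous and nondecreasing, with $g_i(0)=0$. Hence each $D_i$ is convex and nondecreasing, $D(\diag(s,t))=D_1(s)+D_2(t)$, and $D$ is nondecreasing in the order $\preceq$.

\section{Properties of the MMSE Gap}\label{sec:prop}

\subsection{Monotonicity}

\begin{prop}\label{prop:gap}
The information gap of a standard input is a gap function, with $\G$ equal to its MMSE gap.
\end{prop}
\begin{proof}
For (G2) we follow the construction of \cite{Dytso}. Let $\J'=\J+\Dl$ with $\Dl\succeq\mathbf{0}$, and let $\Sb_{\Dl}=\Dl\U+\Dl^{1/2}\Z'$ have independent noise. The sum $\Sb_{\J}+\Sb_{\Dl}$ is sufficient for $\U$ given both observations, and it is an observation at SNR $\J'$. The estimator
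\begin{align}
\hat{\U}=(\I+\J')^{-1}\big[(\I+\J)\E[\U|\Sb_{\J}]+\Sb_{\Dl}\big]
\end{align}
satisfies
\begin{align}
(\I+\J')(\U-\hat{\U})=(\I+\J)(\U-\E[\U|\Sb_{\J}])-\Dl^{1/2}\Z'.
\end{align}
The two terms on the right are independent, and the error matrix of $\hat{\U}$ dominates $\M(\J')$. Therefore
\begin{align}
(\I+\J')\M(\J')(\I+\J')\preceq(\I+\J)\M(\J)(\I+\J)+\Dl,
\end{align}
which says that $\G(\Gm')\succeq\G(\Gm)$. Also, $\M(\mathbf{0})=\I$ gives $\G(\mathbf{0})=\mathbf{0}$.

If $\J$ is diagonal, the two independent rows are observed through independent channels. Then $\M(\J)$ is diagonal and $M_{ii}$ depends only on $J_{ii}$, which is (G3).

The matrix I-MMSE relationship \cite{PV,RPD} states that $dI(\U;\Sb_{\J})=\frac n2\Trc(\M(\J)\,d\J)$ for $\J\succ\mathbf{0}$. The mutual information and $\M$ are continuous on $\{\J\succeq\mathbf{0}\}$ by dominated convergence. Replacing $\J$ by $\J+\epsilon\I$ and letting $\epsilon\to0$ thus extends the integrated identity to paths that meet singular matrices. Since $d\J=(\I+\J)\,d\Gm\,(\I+\J)$, we obtain (G1).
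\end{proof}

\subsection{Comparison with a Single Input}

From now on $D$ is an arbitrary gap function.

\begin{prop}\label{prop:sandwich}
For $\Gm\in\mathcal{G}$ with $\alpha>0$,
\begin{align}
\G(\Gm)\succeq g_2(\zl)\,\Eb,\qquad G_{22}(\Gm)\le g_2(\zu).
\end{align}
\end{prop}
\begin{proof}
For $\alpha<s<1$ we have $\diag(0,\zl)\preceq\Gm\preceq\diag\big(s,z+\frac{c^2}{s-\alpha}\big)$. The last matrix is in $\mathcal{G}$ when $s$ is close to $1$. Apply (G2) and (G3), and let $s\to1$.
\end{proof}

\subsection{Bounds along a Path}

Call a Lipschitz path in $\mathcal{G}$ with $\alpha>0$ \emph{admissible} if
\begin{align}
d\Gm=\Eb\,d\xi-d\Pib,\qquad d\xi\ge0,\quad d\Pib\succeq\mathbf{0}.
\end{align}

\begin{prop}\label{prop:path}
Along an admissible path,
\begin{subequations}
\begin{align}
d\big[D-D_2(\zl)\big]&\le\big[g_2(\zu)-g_2(\zl)\big]\,d\xi+g_2(\zl)\,d\Big(\frac{c^2}{\alpha}\Big),\label{eq:pathA}\\
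d\big[D-D_2(\zu)\big]&\le\big[g_2(\zu)-g_2(\zl)\big]\,d\Pi_{22}-g_2(\zu)\,d\Big(\frac{c^2}{1-\alpha}\Big).\label{eq:pathB}
\end{align}
\end{subequations}
In particular, for $H\ge0$ with $\zu+H<1$,
\begin{align}
D(\Gm)-D_2(\zu)\ge D(\Gm+H\Eb)-D_2(\zu+H). \label{eq:raise}
\end{align}
\end{prop}
\begin{proof}
By (G1) and Proposition~\ref{prop:sandwich}, $dD\le g_2(\zu)\,d\xi-g_2(\zl)\,d\Pi_{22}$. Both differential bounds follow by substituting $d\xi-d\Pi_{22}=dz$ and using the definitions of $\zl$ and $\zu$. Taking $d\Pib=\mathbf{0}$ in \eqref{eq:pathB} gives \eqref{eq:raise}.
\end{proof}

Inequality \eqref{eq:raise} plays the role of the genie in \cite{AV,MK,SKC}.

\section{Bounds on the Information Gap}\label{sec:bounds}

Each step of an admissible path is charged the increment of $g_2$ over the interval $(\zl,\zu)$. We know nothing about where $g_2$ increases. We therefore draw the path at random, in such a way that on average these intervals cover each point with a prescribed weight.

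\subsection{An Improvement on Data Processing}

Since $\Gm\succeq\diag(\alpha-c^2/z,0)$, monotonicity gives $D(\Gm)\ge D_1(s)$ with $\frac1s=\frac1\alpha+\frac{c^2}{\alpha^2\zl}$. The second term is the penalty for removing the second input from the observation. The next result shows that a fraction $\kappa$ of this penalty is enough.

\begin{prop}\label{prop:A}
If $\Gm\in\mathcal{G}$ has $\alpha>0$ and $\zl>0$, then
\begin{align}
D(\Gm)\ge D_1(s),\qquad\text{where}\quad \frac1s=\frac1\alpha+\kappa\,\frac{c^2}{\alpha^2\zl}.
\end{align}
\end{prop}
\begin{proof}
The proof is in Appendix~\ref{app:A}.
\end{proof}

\subsection{A Bound for Weak Observations}

\begin{prop}\label{prop:B}
Let $\Gm\in\mathcal{G}$ have rank one and $c\neq0$. If $t\in(0,1)$ and $(t^{-1}+\alpha)\zu<1$, then
\begin{align}
D(\Gm)-D_2(\zu)\ge D_1\big(\alpha\sqrt{1-t^2}\big)-D_2\big((t^{-1}+\alpha)\zu\big).
\end{align}
\end{prop}
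\begin{proof}
The proof is in Appendix~\ref{app:B}.
\end{proof}

For small $\Gm$, the bound \eqref{eq:raise} followed by monotonicity gives the same inequality to first order, but with $1-t$ in place of $\sqrt{1-t^2}$.

\section{Applications}\label{sec:app}

\subsection{Reduction of the Converse to Gap Functions}

Let $\mathbf{h}_1=(\sqrt{P_1},a\sqrt{P_2})^T$ and $\mathbf{h}_2=(b\sqrt{P_1},\sqrt{P_2})^T$, and define
\begin{align}
\Gm_i=\frac{\mathbf{h}_i\mathbf{h}_i^T}{1+\|\mathbf{h}_i\|^2},\qquad \omega_i=\frac{1+\inr_i}{P_i},\qquad \gamma_1=\frac{\inr_2}{1+\inr_2},\qquad\gamma_2=\frac{\inr_1}{1+\inr_1}.
\end{align}
The matrix $\Gm_1$ has
\begin{align}
\frac1\alpha=1+\omega_1,\qquad\frac{c^2}{\alpha^2}=\frac{\inr_1}{P_1},\qquad\zl=0,\qquad\zu=\gamma_2. \label{eq:Gamma1}
\end{align}

\begin{prop}\label{prop:reduce}
TIN is optimal if every gap function satisfies
\begin{align}
D(\Gm_1)+D(\Gm_2)\ge D_1(\gamma_1)+D_2(\gamma_2). \label{eq:goal}
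\end{align}
\end{prop}
\begin{proof}
By Fano's inequality it is enough to show that $I(\X_1;\Y_1)+I(\X_2;\Y_2)\le n\Rt$ for all $n$ and all independent, finitely supported inputs that obey the power constraints.

Subtracting the means changes no mutual information and does not increase the powers. If a power constraint is then slack, add to that input an independent symmetric three-point vector that vanishes with probability $1-\epsilon$, scaled to make the constraint tight. Each of $h(\Y_i)$ and $h(\Y_i|\X_i)$ changes by at most the total entropy of the added vectors, which tends to zero with $\epsilon$. So we may assume that the rows $\U_i=\X_i^T/\sqrt{P_i}$ form a standard input.

For such an input,
\begin{align}
\frac2nI(\X_1;\Y_1)&\stackrel{a)}{=}\frac2nI(\U;\Y_1)-\frac2nI(\X_2;a\X_2+\Z_1)\notag\\
&\stackrel{b)}{=}\log\Big(1+\frac{P_1}{1+\inr_1}\Big)-D(\Gm_1)+D_2(\gamma_2),
\end{align}
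where a) uses the chain rule and independence, and b) uses Definition~\ref{def:input} at $\J=\mathbf{h}_1\mathbf{h}_1^T$ and at $\J=\diag(0,\inr_1)$. Add the same identity for the second receiver, and apply Proposition~\ref{prop:gap} and \eqref{eq:goal}.
\end{proof}

Exchanging the two coordinates preserves the class of gap functions. Every bound for $\Gm_1$ below therefore has a counterpart for $\Gm_2$.

\begin{remark}
Take $a=b>0$ and $P_1=P_2$. The function $\Gm\mapsto(1,-1)\Gm(1,-1)^T$ is monotone, and it satisfies \eqref{eq:goal} exactly when \eqref{eq:noisy} holds. It describes inputs with opposite deterministic offsets, which are of no use for communication. It is not a gap function, and excluding it is what makes room for an improvement.
\end{remark}

\subsection{A Larger Regime at All Powers}

\begin{theorem}\label{thm:all}
Let $e_1=(1-\kappa)|a|x_1$ and $e_2=(1-\kappa)|b|x_2$. If $e_1,e_2<1$ and
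\begin{align}
\kappa\,(x_1+x_2)^2\le(1-e_1)(1-e_2), \label{eq:all}
\end{align}
then $\Cs=\Rt$.
\end{theorem}
\begin{proof}
Let $\theta_i=x_i/(x_1+x_2)$ and $t_i=e_i+(1-e_i)\theta_i\in(0,1)$, and set
\begin{align}
u_2=\frac{\inr_1}{t_1+\inr_1},\qquad u_1=\frac{\inr_2}{t_2+\inr_2}.
\end{align}
Apply \eqref{eq:raise} to $\Gm_1$ with
\begin{align}
H=u_2-\gamma_2=\frac{\inr_1(1-t_1)}{(1+\inr_1)(t_1+\inr_1)},
\end{align}
and then apply Proposition~\ref{prop:A} to $\Gm_1+H\Eb$, which has $\zl=H$. This gives $D(\Gm_1)-D_2(\gamma_2)\ge D_1(s)-D_2(u_2)$, where by \eqref{eq:Gamma1}
\begin{align}
\inr_2\Big(\frac1s-1\Big)=b^2(1+\inr_1)\Big(1+\kappa\,\frac{t_1+\inr_1}{1-t_1}\Big)=e_2+\frac{\kappa x_2^2}{1-t_1}. \label{eq:scomp}
\end{align}
Condition \eqref{eq:all} implies $(t_2-e_2)(1-t_1)=(1-e_1)(1-e_2)\theta_2^2\ge\kappa x_2^2$. Hence \eqref{eq:scomp} is at most $t_2$, that is, $s\ge u_1$. Thus
\begin{align}
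D(\Gm_1)-D_2(\gamma_2)\ge D_1(u_1)-D_2(u_2).
\end{align}
By symmetry, $D(\Gm_2)-D_1(\gamma_1)\ge D_2(u_2)-D_1(u_1)$. The sum of the two bounds is \eqref{eq:goal}.
\end{proof}

With $\kappa$ replaced by the data processing value $1$, condition \eqref{eq:all} is exactly \eqref{eq:noisy}.

\begin{corollary}
TIN is optimal if $x_1,x_2\le1$ and
\begin{align}
x_1+x_2\le1+(1-\kappa)x_1x_2.
\end{align}
In particular, it is optimal in a neighborhood of every channel that satisfies \eqref{eq:noisy}.
\end{corollary}
\begin{proof}
Since $e_i\le(1-\kappa)x_i^2<1$, we have
\begin{align*}
(1-e_1)(1-e_2)-\kappa(x_1+x_2)^2\ge\big(1+(1-\kappa)x_1x_2\big)^2-(x_1+x_2)^2\ge0,
\end{align*}
and Theorem~\ref{thm:all} applies.
\end{proof}

For the symmetric channel with $P_1=P_2=10$, for example, \eqref{eq:noisy} requires $|a|<0.281$, while \eqref{eq:all} holds for all $|a|\le0.33$.

\subsection{The Threshold at Low SNR}

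\begin{theorem}\label{thm:low}
We have $\Cs=\Rt$ if
\begin{align}
(a^2+b^2)(1+P_1+P_2)^2\le1. \label{eq:low}
\end{align}
If $a^2+b^2\ge1$, then $\Cs>\Rt$ for all $P_1,P_2>0$. Hence TIN is optimal for all sufficiently small powers if and only if $a^2+b^2<1$.
\end{theorem}
\begin{proof}
Assume \eqref{eq:low}. Put $\varrho=\sqrt{a^2+b^2}$, $t_1=|a|/\varrho$, $t_2=|b|/\varrho$ and $\alpha_i=P_i/(1+P_i+\inr_i)$. Since $\gamma_2\le\varrho^2t_1^2P_2$, $\alpha_1\le P_1$ and $\inr_2\le P_1$,
\begin{align}
(t_1^{-1}+\alpha_1)\gamma_2\le t_1\alpha_2\,\varrho^2(1+P_1)(1+P_1+P_2)\le t_1\alpha_2<1.
\end{align}
As $\sqrt{1-t_1^2}=t_2$, Proposition~\ref{prop:B} with $t=t_1$ gives
\begin{align}
D(\Gm_1)-D_2(\gamma_2)\ge D_1(t_2\alpha_1)-D_2(t_1\alpha_2).
\end{align}
By symmetry, $D(\Gm_2)-D_1(\gamma_1)\ge D_2(t_1\alpha_2)-D_1(t_2\alpha_1)$, and \eqref{eq:goal} follows.

The second claim is the familiar comparison with time division, which achieves $\frac12\log(1+P_1+P_2)$ under power control. Indeed,
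\begin{align}
\eu^{2\Rt}-(1+P_1+P_2)=\frac{P_1P_2\,(1-|a|x_1-|b|x_2)}{(1+\inr_1)(1+\inr_2)},
\end{align}
and $|a|x_1+|b|x_2>a^2+b^2$.
\end{proof}

\subsection{The Threshold at High SNR}

At high SNR the two cross links decouple, and the triangle \eqref{eq:noisy} is replaced by a square.

\begin{theorem}\label{thm:high}
Let $\delta=1/(1+\min(\inr_1,\inr_2))$. We have $\Cs=\Rt$ if
\begin{align}
\kappa\,\max(x_1,x_2)^2\le1-27\delta. \label{eq:high}
\end{align}
Moreover, let $a,b\to0$, with the powers chosen to keep $x_1,x_2>0$ fixed. Then, eventually,
\begin{subequations}
\begin{align}
\Cs&=\Rt\quad\text{if}\quad\max(x_1,x_2)<\kappa^{-1/2}=1.6479\ldots,\label{eq:higha}\\
\Cs&>\Rt\quad\text{if}\quad\max(x_1,x_2)>\sqrt{\eu}=1.6487\ldots\label{eq:highb}
\end{align}
\end{subequations}
\end{theorem}
\begin{proof}
The proof is in Appendix~\ref{app:high}.
\end{proof}

For the symmetric channel $x_i^2=\inr(1+\inr)^2/P$. At high SNR, \eqref{eq:noisy} thus allows $\inr^3$ up to about $P/4$. Theorem~\ref{thm:high} allows $\inr^3$ up to about $2.715P$, which is over $3.4$~dB more interference, and shows that the coefficient cannot exceed $\eu$.

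\section{Concluding Remarks}

The noisy interference condition does not describe the channels on which TIN achieves the sum capacity: when both cross links are present, the converse extends past every point of its boundary. At low SNR the correct condition is $a^2+b^2<1$, and beyond it time division does better. At high SNR the condition concerns $\max(x_1,x_2)$, and beyond it rare single-user bursts do better.

Two questions are not settled here. The high-SNR threshold is only shown to lie between $1.6479$ and $\sqrt{\eu}$. This small gap arises because the variable $N_\infty$ in Appendix~\ref{app:A} has geometric mean $1/\eu$ but is not constant. We have also not determined the exact boundary at intermediate SNR.

\appendices

\section{Proof of Proposition~\ref{prop:A}}\label{app:A}

\subsection{A Random Family of Intervals}

\begin{lem}\label{lem:A}
There is a random nonincreasing function $l(w)$ on $(0,\frac12]$, with $\frac12\le l(w)\le1-w$, such that
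\begin{align}
\E\int_0^{1/2}\frac{1\{l(w)<x<l(w)+w\}}{w\,(2l(w)+w)}\,dw=2-\frac1x,\qquad\tfrac12<x<1. \label{eq:tileA}
\end{align}
\end{lem}
\begin{proof}
Let
\begin{align}
k(x)=\frac{x^{-2}+(1-x)^{-2}}{1+x},\qquad K(x)=\int_{1/2}^xk(u)\,du.
\end{align}
For each $w$, consider the law with density $w(2u+w)k(u)$ on $\frac12<u<1-w$ and with the remaining mass $p(w)$ at $1-w$. Since $2u+w\le1+u$, the density has total mass at most $w(\frac1w-\frac1{1-w})<1$, so the law is well defined. As $w$ grows, the density grows and the atom moves to the left. Hence the distribution function is nondecreasing in $w$ at every point. Let $l(w)$ be the quantile of this law at a uniform random level, the same level for all $w$. Then $l$ is nonincreasing.

Writing $2u+1-x=2(1+u)-(1+x)$, we find
\begin{align}
p(1-x)&=1-(1-x)\Big[\frac2{1-x}-\frac2x-(1+x)K(x)\Big]\notag\\
&=\frac{2-3x}{x}+(1-x^2)K(x).
\end{align}
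The density and the atom contribute to the left side of \eqref{eq:tileA} the two terms of
\begin{align}
T(x)=(1-x)K(x)+\int_{1/2}^x\frac{p(1-u)}{1-u^2}\,du.
\end{align}
Now $T(\frac12)=0$ and
\begin{align}
T'(x)=(1-x)k(x)+\frac{2-3x}{x(1-x^2)}=\frac{(1-x)^2+x^2+2x-3x^2}{x^2(1-x^2)}=\frac1{x^2},
\end{align}
which proves \eqref{eq:tileA}.
\end{proof}

\subsection{The Path}

The proposition follows from monotonicity when $c=0$, so let $c\ne0$. Denote by $q_0$, $\beta_0$ and $H$ the values of $1/\alpha$, $c/\alpha$ and $\zl$ at the given matrix, which we now call $\Gm_0$. Consider the matrices
\begin{align}
\Gm=\frac1q\begin{pmatrix}1&\beta\\\beta&\beta^2\end{pmatrix}+H(y-1)\Eb,\qquad q=q_0+\frac{\beta_0^2}{H}N,\qquad\beta=\beta_0C.
\end{align}
The point $(N,C,y)=(0,1,2)$ gives $\Gm_0$. For nondecreasing functions $\eta$ and $\theta$, let
\begin{align}
dy=d\eta-y^2d\theta,\qquad dC=-Cy\,d\theta,\qquad dN=C^2d\theta. \label{eq:ode}
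\end{align}
With $\lambda=Hy/\beta$ we have $d\beta=-\lambda\,dq$ and $\lambda^2dq=Hy^2d\theta$. Differentiating entry by entry gives
\begin{align}
d\Gm=H\Eb\,d\eta-\mathbf{v}\mathbf{v}^Tdq,\qquad\mathbf{v}=(1/q,\ \beta/q+\lambda)^T.
\end{align}
So the path is admissible, with $d\xi=H\,d\eta$, as long as it stays in $\mathcal{G}$. Along it, $c^2/\alpha=\beta^2/q$ is nonincreasing, and for $N>0$
\begin{align}
\zl=H(y-1),\qquad\zu=\zl+\frac{\beta^2}{q-1}\le H\Big(y+\frac{C^2}{N}-1\Big). \label{eq:zpath}
\end{align}

In a first stage take $d\eta=0$ and let $\theta$ run from $0$ to $\frac12$. Then $C=1/(1+2\theta)$, $y=2C$ and $N=(1-C)/2$, so the stage ends at $(N,C,y)=(\frac14,\frac12,1)$. The matrix decreases and $\zl\ge0$, so it stays in $\mathcal{G}$.

In the second stage draw $l$ from Lemma~\ref{lem:A}, and let $w$ decrease from $\frac12$ to $0$. Fill in the jumps of $l$ by segments and use $l-w$ as the parameter, so that $l$ and $-w$ are nondecreasing and Lipschitz. Put $r=l+w$ and
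\begin{align}
d\eta=\frac{|dw|}{w(l+r)},\qquad d\theta=dl+l^2d\eta.
\end{align}
All quantities are Lipschitz while $w$ stays away from zero. Since $dw=-(r^2-l^2)\,d\eta$, both $1/l$ and $1/r$ solve
\begin{align}
dR=d\eta-R^2d\theta.
\end{align}
By \eqref{eq:ode}, so do $y+C^2/N$ and $y$. The initial values are $2$ and $1$ in both pairs, so uniqueness gives
\begin{align}
y+\frac{C^2}{N}=\frac1l,\qquad y=\frac1r. \label{eq:ident}
\end{align}
By \eqref{eq:zpath} we have $0\le\zl\le\zu\le H<1$, and the path stays in $\mathcal{G}$.

Next, $d\log N=(\frac1l-\frac1r)\,d\theta$ and $d\log(r/l)=(\frac1r-\frac1l)\,d\theta-w\,d\eta$. Hence $d\log(Nr/l)=-w\,d\eta$. As $w\to0$ we have $r/l\to1$, so $N$ converges to
\begin{align}
N_\infty=\frac12\exp\Big(-\int_0^{1/2}\frac{dw}{2l(w)+w}\Big), \label{eq:Ninf}
\end{align}
and $C\to0$ by \eqref{eq:ident}. The path therefore converges to a diagonal matrix in $\mathcal{G}$. Its first entry is $1/q_\infty$, where $q_\infty=q_0+\beta_0^2N_\infty/H$.

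\subsection{Averaging}

Let $\phi(x)=g_2(H(1/x-1))$, which is continuous and nonincreasing on $[\frac12,1]$, with $\phi(1)=0$. Integrate \eqref{eq:pathA} over both stages and drop its last term, which is nonpositive. By \eqref{eq:zpath} and \eqref{eq:ident},
\begin{align}
D_1(1/q_\infty)-D(\Gm_0)+D_2(H)\le H\int\big[\phi(l)-\phi(r)\big]\,d\eta.
\end{align}
By Tonelli's theorem and \eqref{eq:tileA}, the right side has mean
\begin{align}
H\int_{1/2}^1\Big(2-\frac1x\Big)|d\phi(x)|=H\int_{1/2}^1\frac{\phi(x)}{x^2}\,dx=D_2(H).
\end{align}
The function $q\mapsto D_1(1/q)$ is convex and nonincreasing. Jensen's inequality therefore gives
\begin{align}
D(\Gm_0)\ge\E\big[D_1(1/q_\infty)\big]\ge D_1\big(1/\E[q_\infty]\big),
\end{align}
and it remains to show that $\E[N_\infty]\le\kappa$.

Integrating \eqref{eq:tileA} over $x$ shows that the integral in \eqref{eq:Ninf} has mean $1-\log2$. Thus $\E[\log N_\infty]=-1$. The bounds $\frac12\le l(w)\le1-w$ give $\frac13\le N_\infty\le\frac38$. On this range the exponential lies below its chord, that is,
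\begin{align}
N_\infty\le\frac38-\frac{-\log N_\infty-\log(8/3)}{24\log(9/8)}.
\end{align}
Taking expectations gives $\E[N_\infty]\le\kappa$, with $\kappa$ as in \eqref{eq:kappa}. \hfill$\square$

\section{Proof of Proposition~\ref{prop:B}}\label{app:B}

\subsection{A Second Random Family of Intervals}

Fix $t\in(0,1)$, and put $T=t^2$ and $r=\sqrt{1-t^2}$. For $0\le w\le T$ define
\begin{align}
A(w)=\frac{w+\sqrt{w^2+4r^2}}{2},\qquad m(w)=\frac{wA(w)}2=\frac{A(w)^2-r^2}{2}.
\end{align}
Then $A(0)=r$, $A(T)=1$ and $0<A'<1$. Since $A$ is convex, $m'$ is positive and increasing.

\begin{lem}\label{lem:B}
There is a random nonincreasing function $l(w)$ on $(0,T)$, with $0\le l(w)\le t-w$, such that
\begin{align}
\E\int_0^T1\{l(w)<x\le l(w)+w\}\,\frac{m'(w)}{w}\,dw=t-x,\qquad0<x<t. \label{eq:tileB}
\end{align}
\end{lem}
\begin{proof}
For each $\rho\in(0,t)$ we partition the interval $(0,\rho)$ into random pieces of the form $(l,l+w]$. Let $\pi$ be the expected counting measure of the pairs $(l,w)$, integrated over $\rho$. Whatever the partitions are,
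\begin{align}
\pi\{l<x\le l+w\}=t-x. \label{eq:cover}
\end{align}
We shall choose them so that $\pi$ has $w$-marginal $m'(w)\,dw/w$, and so that $l$ is stochastically nonincreasing in $w$.

To \emph{shatter} an interval $(p,p+L)$ means to cut a uniformly distributed fraction off its left end, and to repeat this forever on what remains. The cut points have intensity $du/(p+L-u)$. Hence $w$ times the expected density of pieces with length $w$ and left end greater than $x$ equals
\begin{align}
\begin{cases}
1\{w<L\},&x<p,\\
\max\big(0,\,1-\frac{w}{p+L-x}\big),&p\le x<p+L,\\
0,&x\ge p+L.
\end{cases}\label{eq:shatter}
\end{align}
In each case this is nonincreasing in $w$. By the \emph{mass density} of a random partition we mean $w$ times the expected density of all its pieces of length $w$. A shattered interval of length $L$ has mass density $1\{w<L\}$.

If $\rho<T$, shatter $(0,\rho)$ with probability $(1-A'(\rho))/2$, and otherwise keep it whole. Integrated over these $\rho$, the mass density at $w\in(0,T)$ is
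\begin{align}
w\,\frac{1+A'(w)}2+\int_w^T\frac{1-A'(\rho)}2\,d\rho=m'(w)-\frac{r^2}2. \label{eq:short}
\end{align}

If $\rho\ge T$, cut blocks of length $T$ off the right end and shatter them, until the remaining length is $T+\sigma$ with $0\le\sigma<T$. Cut the remainder at a point $S$ that is uniform on $(\sigma,T)$, so that both parts have length uniform on $(\sigma,T)$. Shatter the right part. Shatter the left part with probability $\sigma^2/S^2$, and otherwise keep it whole. The two parts together have mass density
\begin{align*}
\frac{(T-w)+\sigma^2(\frac1w-\frac1T)+w(1-\frac{\sigma^2}{w^2})}{T-\sigma}&=1+\frac\sigma T&&\text{for }\sigma<w<T,\\
1+\frac{\sigma-\sigma^2/T}{T-\sigma}&=1+\frac\sigma T&&\text{for }w<\sigma.
\end{align*}
So the partition of $(0,\rho)$ has mass density $\rho/T$ on $(0,T)$. Its integral over $\rho\in(T,t)$ is $r^2/2$. Adding \eqref{eq:short} shows that $\pi$ has the required marginal.

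Every piece that is kept whole has $l=0$. Thus, for $x\ge0$, the conditional probability $\pi(l>x\mid w)$ is an integral of the functions \eqref{eq:shatter} divided by $m'(w)$. It is nonincreasing in $w$, and it vanishes for $x\ge t-w$. Let $l(w)$ be the conditional quantile at a common uniform random level. Then $l$ is nonincreasing, and \eqref{eq:cover} becomes \eqref{eq:tileB}.
\end{proof}

\subsection{The Path and its Average}

Mark the quantities of the given matrix with the subscript $0$. It has rank one, so $z_0=c_0^2/\alpha_0$ and $\zu_0=z_0/(1-\alpha_0)$. Put $\nu=\zu_0/T$.

Draw $l$ from Lemma~\ref{lem:B} and set $l(T)=0$. Let $w$ decrease from $T$ to $0$, filling in the jumps of $l$ as in Appendix~\ref{app:A}. Define the path by
\begin{align}
\alpha=\alpha_0A(w),\qquad c=\frac{c_0}{t}\sqrt{A(w)^2-r^2},\qquad\zl=\nu l.
\end{align}
It starts at the given matrix and is Lipschitz while $w$ stays away from zero. Since $c^2/\alpha=z_0w/T$,
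\begin{align}
\zu=\zl+\frac{c^2}{\alpha(1-\alpha)}\le\nu(l+w)\le\nu t=\frac{\zu_0}{t}<1. \label{eq:zB}
\end{align}
So the path stays in $\mathcal{G}$ and converges to a diagonal matrix in $\mathcal{G}$ with first entry $r\alpha_0$.

Let $\mu=dc/d\alpha$ and $d\Pib=(1,\mu)^T(1,\mu)\,|d\alpha|$. Then $d\Gm=\Eb\,d\xi-d\Pib$ with
\begin{align}
d\xi=d\zl+\Big(\mu-\frac c\alpha\Big)^2|d\alpha|\ge0,
\end{align}
so the path is admissible. Furthermore,
\begin{align}
d\Pi_{22}=\frac{z_0}{T}\,\frac{A^2\,|dA|}{A^2-r^2}=\frac{z_0}{T}\,\frac{m'(w)}{w}\,|dw|\le\nu\,\frac{m'(w)}{w}\,|dw|.
\end{align}
The quantity $c^2/(1-\alpha)$ decreases from $\alpha_0\zu_0$ to $0$. Integrating \eqref{eq:pathB} and using \eqref{eq:zB} gives
\begin{align}
D_1(r\alpha_0)-D(\Gm_0)+D_2(\zu_0)&\le\nu\int_0^T\big[g_2(\nu l+\nu w)-g_2(\nu l)\big]\frac{m'(w)}w\,dw\notag\\
&\quad+\alpha_0\zu_0\,g_2(\nu t).
\end{align}
By \eqref{eq:tileB}, the first term on the right has mean $\nu\int_0^t(t-x)\,d[g_2(\nu x)]=D_2(\nu t)$. Finally, the convexity of $D_2$ gives
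\begin{align}
D_2(\nu t)+\alpha_0\zu_0\,g_2(\nu t)\le D_2(\nu t+\alpha_0\zu_0)=D_2\big((t^{-1}+\alpha_0)\zu_0\big),
\end{align}
and the proposition follows. \hfill$\square$

\section{Proof of Theorem~\ref{thm:high}}\label{app:high}

Let $\delta_i=1-\gamma_i$, so that $\delta=\max(\delta_1,\delta_2)$. The definitions give
\begin{align}
\omega_1=\frac{x_2^2\,\delta_1\delta_2}{1-\delta_1},\qquad\omega_2=\frac{x_1^2\,\delta_1\delta_2}{1-\delta_2},\qquad|a|=x_1\delta_1,\qquad|b|=x_2\delta_2. \label{eq:omega}
\end{align}

\subsection{Proof of Optimality}

Assume \eqref{eq:high}, so that $\delta<1/27$. Put $\tau=(1-27\delta)/(1-\delta)<1$ and $N_i=4\omega_i$. By \eqref{eq:omega} and $4/\kappa<11$,
\begin{align}
\kappa\omega_i\le\tau\delta_1\delta_2,\qquad N_i\le11\delta\,\delta_i. \label{eq:small}
\end{align}
We show that
\begin{align}
D(\Gm_1)\ge D_1(\gamma_1)+(1-11\delta)\big[\delta_1g_1(\tfrac12)-\delta_2g_2(\tfrac12)\big]. \label{eq:highgoal}
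\end{align}
Adding the symmetric bound for $\Gm_2$ then gives \eqref{eq:goal}.

Since $1-N_1\le1/(1+\omega_1)$, we can scale $\Gm_1$ down to a rank-one matrix $\Gm'$ with first row $(1-N_1,c)$. By monotonicity and \eqref{eq:Gamma1},
\begin{align}
D(\Gm_1)\ge D(\Gm'),\qquad c^2\le\omega_1. \label{eq:step1}
\end{align}
Let $\Gm''$ have the same first row and the last entry
\begin{align}
z''=\frac{\kappa c^2}{\delta_1-N_1}+\frac{2(1-\kappa)c^2}{1-2N_1}=H+\frac{2c^2}{1-2N_1},
\end{align}
where
\begin{align}
H=\frac{\kappa c^2(1-2\delta_1)}{(1-2N_1)(\delta_1-N_1)}>0.
\end{align}
Thus $z''$ exceeds the last entry $c^2/(1-N_1)$ of $\Gm'$. Also,
\begin{align}
z''\stackrel{a)}{\le}\frac{\tau\delta_2(1+4\delta)}{1-11\delta}\stackrel{b)}{\le}(1-11\delta)\delta_2,
\end{align}
where a) uses \eqref{eq:small} and $2(1-\kappa)<4\kappa$, and b) uses
\begin{align*}
(1-27\delta)(1+4\delta)\le1-23\delta\le(1-\delta)(1-11\delta)^2.
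\end{align*}
The value of $\zu$ at $\Gm''$ is $z''+c^2/N_1\le\delta+\frac14<\frac12$. Hence \eqref{eq:raise} gives
\begin{align}
D(\Gm')\ge D(\Gm'')-(1-11\delta)\delta_2\,g_2(\tfrac12). \label{eq:step2}
\end{align}

To bound $D(\Gm'')$ we move the origin to $\diag(\frac12,0)$. With $\Lb=\diag(2^{-1/2},1)$, define on $\mathcal{G}$
\begin{align}
D^\sharp(\Gm)=D\big(\diag(\tfrac12,0)+\Lb\Gm\Lb\big)-D_1(\tfrac12)-\tfrac12g_1(\tfrac12)\,\Gamma_{11}.
\end{align}
Its gradient is $\Lb\big[\G(\diag(\frac12,0)+\Lb\Gm\Lb)-\G(\diag(\frac12,0))\big]\Lb$, which satisfies (G2) and (G3). So $D^\sharp$ is a gap function.

We have $\Gm''=\diag(\frac12,0)+\Lb\Gm^\sharp\Lb$, where $\Gm^\sharp\in\mathcal{G}$ has first row $(1-2N_1,\sqrt2c)$ and $\zl=H$. For this matrix, the number $s$ in Proposition~\ref{prop:A} is given by
\begin{align}
\frac1s=\frac1{1-2N_1}+\frac{2\kappa c^2}{(1-2N_1)^2H}=\frac1{1-2\delta_1}.
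\end{align}
Written in terms of $D$, the inequality $D^\sharp(\Gm^\sharp)\ge D^\sharp(\diag(s,0))$ reads
\begin{align}
D(\Gm'')\ge D_1(1-\delta_1)+(\delta_1-N_1)\,g_1(\tfrac12). \label{eq:step3}
\end{align}
Combining \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} with $\delta_1-N_1\ge(1-11\delta)\delta_1$ proves \eqref{eq:highgoal}.

If $a,b\to0$ with $x_1,x_2$ fixed, then $\delta\to0$ by \eqref{eq:omega}, and \eqref{eq:higha} follows.

\subsection{Proof of Suboptimality}

Suppose that $x_1>\sqrt{\eu}$; the other case is symmetric. Write $F(P_1,P_2)=2\Rt$. We use time sharing with power control, as in \cite{Sason,CN}. For a fraction $\epsilon$ of the time, user $1$ transmits alone with power $Q=\eu/(a^2b^2)$. For the rest of the time both users apply TIN with the energy that is left. Twice the sum rate is
\begin{align}
\Phi(\epsilon)=\epsilon\log(1+Q)+(1-\epsilon)F\Big(\frac{P_1-\epsilon Q}{1-\epsilon},\frac{P_2}{1-\epsilon}\Big),
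\end{align}
so that $\Phi(0)=2\Rt$ and
\begin{align}
\Phi'(0)=\log(1+Q)-F-Q\,\partial_1F+P_1\partial_1F+P_2\partial_2F.
\end{align}
Since $\omega_1\omega_2\ge a^2b^2$, we have $F\le\log\frac1{a^2b^2}+\omega_1+\omega_2$. From
\begin{align}
\partial_1F=\frac1{1+\inr_1+P_1}+\frac{b^2}{1+\inr_2+P_2}-\frac{b^2}{1+\inr_2}
\end{align}
and its counterpart for $\partial_2F$, we get
\begin{align}
P_i\,\partial_iF\ge-\omega_i,\qquad\partial_1F\le a^2b^2\Big(\frac1{\gamma_1x_1^2}+\frac1{\inr_1}\Big).
\end{align}
Therefore
\begin{align}
\Phi'(0)\ge1-\frac{\eu}{\gamma_1x_1^2}-\frac{\eu}{\inr_1}-2(\omega_1+\omega_2).
\end{align}
By \eqref{eq:omega}, the right side tends to $1-\eu/x_1^2>0$ as $a,b\to0$. Once it is positive, a small $\epsilon$ gives a sum rate above $\Rt$, which proves \eqref{eq:highb}. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, 1981.

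\bibitem{Sato} H.~Sato, ``The capacity of the Gaussian interference channel under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~6, 1981.

\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, 2008.

\bibitem{Costa} M.~H.~M. Costa, ``On the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~31, no.~5, 1985.

\bibitem{Sason} I.~Sason, ``On achievable rate regions for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~6, 2004.

\bibitem{MK} A.~S. Motahari and A.~K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{AV} V.~S. Annapureddy and V.~V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, 2009.

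\bibitem{SKC} X.~Shang, G.~Kramer, and B.~Chen, ``A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~2, 2009.

\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{GN} A.~Gohari and C.~Nair, ``Outer bounds for multiuser settings: The auxiliary receiver approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~2, 2022.

\bibitem{CN} M.~H.~M. Costa and C.~Nair, ``On the achievable rate sum for symmetric Gaussian interference channels,'' in \emph{Proc. Information Theory and Applications Workshop}, 2012.

\bibitem{AZ} E.~Abbe and L.~Zheng, ``A coordinate system for Gaussian networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~2, 2012.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~4, 2005.

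\bibitem{PV} D.~P. Palomar and S.~Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, 2006.

\bibitem{GWSV} D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u, ``Estimation in Gaussian noise: Properties of the minimum mean-square error,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~4, 2011.

\bibitem{BPPS} R.~Bustin, M.~Payar\'o, D.~P. Palomar, and S.~Shamai, ``On MMSE crossing properties and implications in parallel vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.

\bibitem{RPD} G.~Reeves, H.~D. Pfister, and A.~Dytso, ``Mutual information as a function of matrix SNR for linear Gaussian channels,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2018, pp.~1754--1758.

\bibitem{Dytso} A.~Dytso, R.~Bustin, D.~Tuninetti, N.~Devroye, H.~V. Poor, and S.~Shamai, ``On the minimum mean $p$-th error in Gaussian noise channels and its applications,'' arXiv:1607.01461, 2016.

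\bibitem{Fathi} M.~Fathi, ``A sharp symmetrized form of Talagrand's transport-entropy inequality for the Gaussian measure,'' \emph{Electron. Commun. Probab.}, vol.~23, 2018.

\bibitem{NT} S.~Nakamura and H.~Tsuji, ``Hypercontractivity beyond Nelson's time and its applications to Blaschke--Santal\'o inequality and inverse Santal\'o inequality,'' arXiv preprint, 2022.

\bibitem{Pitman} J.~Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Mathematics, vol.~1875. Springer, 2006.

\end{thebibliography}
\end{document}
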